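# How rare is coarsening in the strong long-range Ising chain?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ising ring with couplings $r^{-\alpha}$, $0<\alpha<1$, quenched from infinite to zero temperature, and the probability $P_\alpha(t,N)$ that a sample of $N$ spins still contains domains at time $t$. We prove that its decay changes character at $\alpha=1/2$. For $\alpha<1/2$ it is only logarithmic in $N$. For $1/2<\alpha<1$, and times up to a small power of $N$, we obtain $P_\alpha=N^{-\gamma+o(1)}t^{-(1-\alpha)/\alpha}$. Here $\gamma=(\alpha-\frac12)(\lambda_0/\lambda_1-1)$, and $\lambda_0,\lambda_1$ are the two largest Fourier coefficients of the interaction. For $0.9\le\alpha<1$ our bounds disprove the finite-size scaling exponent previously proposed for this quantity.

## I. Introduction

When interactions decay as $r^{-\alpha}$ with $\alpha$ below the dimension of space, energy is not additive and much of the short-range phenomenology fails [1]. Phase ordering in the Ising chain is an example. For $\alpha>1$ a quench produces domains that coarsen [2]. For $\alpha=0$ the initial magnetisation is amplified and no domains appear.

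Corberi, Iannone, Kumar, Lippiello and Politi [3] found that both behaviours occur for $0<\alpha<1$, in different samples. Using an independent-spin approximation and simulations, they argued that the fraction $P_\alpha$ of samples with domains vanishes as $N\to\infty$, and proposed

$$P_\alpha(t,N)\simeq N^{-b}f_\alpha(t/N^\alpha),\qquad b=\min(1-\alpha,\tfrac12).\tag{1}$$

The value of $b$ comes from the ansatz that at early times $P_\alpha$ scales as the standard deviation of the initial field. A later numerical study [4] examined the domain sizes in the surviving samples. I know of no earlier rigorous estimate of $P_\alpha$.

Here we find the exponent of $P_\alpha$ for every $\alpha\ne1/2$, with no approximation on the dynamics. The mechanism is as follows. For $\alpha>1/2$, nearby spins dominate the initial field and act as a noise, under which the long Fourier modes grow linearly at rates proportional to $\lambda_k$. Mode 1 must be amplified by $N^{\alpha-1/2}$ to form two domains. It succeeds only if the faster uniform mode starts atypically small, which costs $N^{-\gamma}$. Two domains with relative imbalance $\epsilon$ then last for a time $\epsilon^{-\alpha/(1-\alpha)}$. For $\alpha<1/2$ there is no linear stage.

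Several ingredients have precedents:

- The wall speed $\epsilon^{1/(1-\alpha)}$, and a spatially uniform Gaussian version of Eq. (8), are in [3].
- Nonlocal evolution equations and linear escape from a disordered state were established for Kac potentials at positive temperature in [5].
- Smoothness of power-law Bernoulli sums goes back to Wintner [6], and was used for random potentials by Chulaevsky [7].
- We adapt the sliding method [8], drifting subsolutions [9] and the Sperner-type counting of [10].

Section II defines the model and states the results. Section III derives the large-$N$ dynamics for $\alpha>1/2$. Section IV estimates domain lifetimes and then $P_\alpha$. Section V discusses what remains open.

## II. Model and quench protocol

On a ring of $N$ spins let $J(r)=|r|^{-\alpha}$, with $|r|$ the ring distance and $J(0)=0$. The local field is $H=J*s$; the Kac factor is irrelevant at zero temperature. Initial spins are independent and unbiased. Each site has a rate-one Poisson clock. When it rings, the spin is set to $\sigma_i=\operatorname{sign}H_i$, with a fair coin if $H_i=0$.

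As in [3], a sample has *no domains* if all $H_i$ have the same strict sign, and $P_\alpha(t,N)$ is the probability of the opposite event. The absence of domains is permanent, so $P_\alpha$ is nonincreasing in $t$. Random sequential updating amounts, up to exponentially small probability, to changing $t$ by at most a factor 2, and gives the same results.

Define
$$\lambda_k=\int_{-1/2}^{1/2}\frac{\cos2\pi kx}{|x|^{\alpha}}\,dx,\qquad\theta=\frac{1-\alpha}{\alpha},$$
and, for $\alpha>1/2$,
$$\gamma=\Big(\alpha-\frac12\Big)\Big(\frac{\lambda_0}{\lambda_1}-1\Big),\quad\beta=\frac{2\alpha-1}{4\alpha},\quad\omega=\min\Big\{\frac{\alpha}{1+\alpha},\frac{\beta}{\beta+1-\alpha}\Big\}.$$

**Theorem.**

(i) *For $1/2<\alpha<1$ there is $a_0>0$ such that, uniformly in $1\le t\le N^{a_0}$,*
$$P_\alpha(t,N)=N^{-\gamma+o(1)}\,t^{-\theta}.$$
*The upper bound holds for all $1\le t\le N^{a_1}$, where $a_1=\alpha\omega/(1+\omega)$.*

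(ii) *For $0<\alpha<1/2$ there are $a_0,c,C>0$ such that, for large $N$ and $1\le t\le N^{a_0}$,*
$$(t+\ln N)^{-C}\le P_\alpha(t,N)\le(t+\ln N)^{-c}.$$

Integration by parts gives $\lambda_k=2\alpha(2\pi k)^{\alpha-1}\int_0^{\pi k}y^{-\alpha-1}\sin y\,dy$. This is an alternating sum, so $0<\lambda_k\le k^{\alpha-1}\lambda_1$ for $k\ge1$. Moreover $\lambda_1/\lambda_0=1-(1-\alpha)I_\alpha$, where
$$I_\alpha=\int_0^1y^{-\alpha}(1-\cos\pi y)\,dy\le1+2\ln(\pi/2)<2 .$$
Since also $(1-\alpha)\omega\le\beta<\alpha-\frac12$, we have
$$0<\gamma<1-\alpha,\qquad\gamma+(1-\alpha)\omega<\tfrac12.\tag{2}$$
At fixed time, therefore, $P_\alpha\gg N^{-b}$ for every $\alpha\neq1/2$. At late times the discrepancy can have the opposite sign.

**Corollary.** *For $0.9\le\alpha<1$ and large $N$, $P_\alpha(t,N)\le N^{-1.05(1-\alpha)}$ for all $t\ge N^{a_1}$. Hence $N^{1-\alpha}P_\alpha(xN^\alpha,N)\to0$ for every $x>0$, and (1) fails.*

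*Proof.* In this range $a_1\theta=(1-\alpha)\alpha/(1+2\alpha)>0.321(1-\alpha)$. The cosine series gives $I_\alpha\ge I_{0.9}>1.55$, so $\gamma>0.733(1-\alpha)$. Apply (i) at $t=N^{a_1}$ and use monotonicity in $t$. ∎

**Conventions.** Constants $c,C$ may change from line to line, and $\|\cdot\|$ is the sup norm. We write $X\prec Y$ if, for all $\eta,p>0$ and large $N$, one has $|X|\le N^\eta Y$ outside an event of probability $N^{-p}$, simultaneously for all sites, arcs, intervals and times involved. We work outside such events, with $\eta$ much smaller than every other exponent.

Put $\Lambda=N^{1-\alpha}$ and $\mathcal J=\Lambda^{-1}J*$, and identify site $i$ with $x=i/N$. Up to an error $C\|f\|/\Lambda$, $\mathcal Jf$ is the convolution of $f$ with $|x|^{-\alpha}$ on the unit circle. For lattice shifts $y$,
$$|\mathcal Jf(x+y)-\mathcal Jf(x)|\le C|y|^{1-\alpha}\|f\|,\qquad\mathcal Jf\ge\frac{\sum_if_i-\|f\|}{N}\ \text{ if }f\ge0.\tag{3}$$
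Fourier coefficients are $\hat f_k=\int f(x)e^{-2\pi\mathrm ikx}dx$, understood as averages over sites.

**A chain of copies.** Order the sites at random and let copy $j$ start with its first $j$ spins up. With common clocks and coins the copies remain ordered. An independent binomial index reproduces the quench. Each index with $|j-N/2|\le\sqrt{N\ln N}$ has probability at least $N^{-3}$, so all $\prec$ estimates hold for all these copies at once. The other indices have total probability $O(N^{-2})$ and will be ignored.

Consequently, if at most $W$ copies have domains, then $P_\alpha\le CW/\sqrt N+O(N^{-2})$. Conversely, $P_\alpha\ge cW/\sqrt N$ if, with probability at least $1/2$, some $W$ copies with $|j-N/2|\le2\sqrt N$ have domains.

**The smoothed field.** With $Z=H(0)$,
$$e^tH(t)=Z+\int_0^te^{t'}J*\sigma\,dt'+e^tY(t),\tag{4}$$
where $e^tY$ is a martingale. Freedman's inequality gives $Y_i\prec1+\|J\|_2\min(t,1)^{1/2}$ for $t\le N$. Define a time $\tau$ and a field $\varphi$ by
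$$\partial_\tau\varphi=\mathcal J\sigma,\qquad\begin{cases}\tau=\Lambda(e^t-1),\ \ \varphi(0)=0,&\alpha>1/2,\\ \tau=\sqrt N(e^t-1),\ \ \varphi(0)=N^{\alpha-1/2}Z,&\alpha<1/2.\end{cases}\tag{5}$$
By (4), a deterministic positive multiple of $H$ stays within $\nu(\tau)$ of $\varphi$, where
$$\nu=N^\eta(1+\tau/\Lambda)\ \ (\alpha>\tfrac12),\qquad\nu=N^{-c}(1+\tau)\ \ (\alpha<\tfrac12).\tag{6}$$

## III. Dynamics in the large-$N$ limit

Throughout this section $\alpha>1/2$.

### A. Evolution of the field

Let $\Phi(z)=\mathbb E\operatorname{sign}(z+\sum_{r\in\mathbb Z\setminus\{0\}}|r|^{-\alpha}s_r)$ for independent unbiased spins. The sum has characteristic function $\prod_{r\ge1}\cos^2(ur^{-\alpha})$, which is nonnegative and at most $Ce^{-c|u|^{1/\alpha}}$. So $\Phi$ is smooth and odd, with $0\le\Phi'\le\chi:=\Phi'(0)$ and $\chi>0$. Hoeffding's inequality gives $1-\Phi(z)\le2e^{-cz^2}$ for $z>0$.

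**Lemma 1.** *Let $\bar t=(1+\tau)/\Lambda\le1$ and $\ell=\bar t^{\,-1/(\beta+1-\alpha)}$. For all arcs $B$ of at least $\ell$ sites and all real $z$,*
$$\frac1{|B|}\sum_{i\in B}\big[\operatorname{sign}(H_i+z)-\Phi(\varphi_i+e^tz)\big]\prec\bar t^{\,\omega}.\tag{7}$$
*Moreover*
$$\partial_\tau\varphi=\mathcal J\Phi(\varphi)+E,\qquad\|E\|\prec\bar t^{\,\omega}.\tag{8}$$

*Proof.* We may assume $|B|\le2\ell$. Truncating $Z_i$ at distance $R=\ell^{1/(2\alpha)}$ changes it by $\prec R^{1/2-\alpha}=\ell^{-\beta}$. Truncated variables more than $2R$ apart are independent, so their empirical distribution function on $B$ deviates from its mean by $\prec\sqrt{R/\ell}=\ell^{-\beta}$. Thus the average of $\operatorname{sign}(Z_i+z)$ over $B$ is $\Phi(z)+O_\prec(\ell^{-\beta})$, uniformly in $z$. By (3), $\varphi$ varies on $B$ by at most $C\bar t\ell^{1-\alpha}=C\ell^{-\beta}$.

Let $\ell_0=\bar t^{\,-1/(1+\alpha)}$. Sites farther than $\ell_0$ contribute $\prec\ell_0^{-\alpha}$ to $Y_i$, by Freedman's inequality. Nearer sites contribute at most $C\bar t\ell_0^{1-\alpha}\le C\ell_0^{-\alpha}$, unless one of them has rung. The latter occurs for a fraction $\prec\ell_0(\bar t+1/\ell)\le2\ell_0^{-\alpha}$ of $B$. Now (4) gives (7).

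For (8), partition the ring into such arcs and replace the kernel by a constant on each. This costs $C\ell^{1-\alpha}/\Lambda\le C\ell^{-\beta}$. ∎

One consequence will be used repeatedly.

**(D)** Suppose that at some $\tau\le\Lambda^{1-\eta}$ the field $\varphi$ has a constant sign and $\min|\varphi|$ exceeds $\bar t^{\,\omega}$ by a power of $N$. By (8), $\min|\varphi|$ then grows at rate at least $c\Phi(\min|\varphi|)$ until it passes $\nu$. So domains disappear at a time $t=o(1)$.

### B. Response to small perturbations

The error in (8) can exceed the initial amplitude $\rho=N^{1/2-\alpha}$ of the Fourier modes, so the linear stage needs finer estimates.

Fix a small $\mu>0$, and set $n=\lceil N^\mu\rceil$ and $\varsigma=n^{-(1-\alpha)/4}$. Let $\Pi$ be the Fejér average, with multipliers $(1-|k|/n)_+$, and let $\bar J=(1-\Pi)J$. The Fejér kernel is at most $C\min\{n/N,N/(nr^2)\}$, which gives
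$$|\bar J(r)|\le CJ(r)\mathbf 1_{|r|\le Nn^{-1/4}}+Cn^{-1/4}N^{-\alpha}\ \ (r\ne0),\qquad\|\bar J\|_1\le C\varsigma\Lambda.\tag{9}$$
The *reference process* $\bar s$ has the same initial spins, clocks and coins as $s$, but follows the sign $\bar\sigma$ of $\bar H=\bar J*\bar s$.

**Lemma 2.** *Let $\tau\le\ln^2N$ and $\kappa=(1-\alpha)\omega/4$.*

(a) *For all arcs $B$ and intervals $I$, $\#\{i\in B:H_i\in I\}\prec1+|B||I|$. The same holds for $\bar H$.*

(b) *For all arcs with $|B|\asymp N^{1-\kappa}$ and all real $z$,*
$$\sum_{i\in B}\big[\operatorname{sign}(H_i+z)-\sigma_i-\chi z\big]\prec|B||z|\big(N^{-\kappa}+\|\varphi\|+|z|\big)+N^\kappa.$$

*Proof.* We isolate initial randomness that is felt only locally.

*Free cells.* Fix a small $\eta$ and a large $p$, put $\ell=N^\eta$, and take an integer $m\gg p/\eta$. Cut the ring into cells of $2^m$ sites, leaving a remainder aside. Let $\pi_u=\pm1$ be the Thue–Morse pattern, defined by $\sum_u\pi_uz^u=\prod_{j<m}(1-z^{2^j})$. Call a cell *free* if none of its clocks rings during the period considered and its initial spins are $\varepsilon\pi$, with $\varepsilon=\pm1$.

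Condition on the clocks, the coins, the positions of the free cells and all other initial spins. The signs $\varepsilon$ remain independent and unbiased. Outside an event of probability $N^{-p}$:

- there are at most $N$ updates;
- every arc of $\ln^2N$ sites contains a free cell;
- at most $m'$ updates occur within $3\ell$ of any site or its antipode, with $m'$ a constant.

The field $\varepsilon w$ of a free cell is an $m$-fold finite difference of the kernel. Hence $|w|\asymp r^{-\alpha-m}$ at distances $2^{m+1}\le r\le\ell$. Call a cell *close* to $i$ if it lies within $\ell$ of $i$ or of its antipode, where the kernel has a kink. The free cells that are not close contribute less than $N^{-p}$ in total. All this also holds for $\bar J$, since $\Pi J$ adds only $O((n/N)^m)$ per cell.

Define a truncated process by omitting these small contributions. Its field is $\xi_i+F_i(t)$, where $\xi_i$ comes from the close free cells and $F_i(t)$ is determined by the outcomes of earlier updates.

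*Smoothness of $\xi_i$.* For $(\ln N)^C\le|u|\le N^{p+2}$, at least $\ln^2N$ close free cells satisfy $c\le|uw|\le1$. So $|\mathbb Ee^{\mathrm iu\xi_i}|\le e^{-c\ln^2N}$. Add an independent Gaussian of width $N^{-p-1}$ and invert the Fourier transform. This gives
$$\mathbb P(\xi_i\in I)=\int_Ip_i+O(N^{-p}),\qquad\|p_i\|+\|p_i'\|\le(\ln N)^C.$$

*Proof of (a).* Split the sites into $O(\ell)$ classes so that no cell is close to two sites of one class. Take $q$ sites of one class. At most $qm'$ updates involve their close cells. Once the outcomes of those updates are prescribed, the $F_i$ are independent of the $q$ variables $\xi_i$. Summing over prescriptions,
$$\mathbb P\big(\xi_i+F_i(t)\in I\text{ at all }q\text{ sites}\big)\le\big[2^{m'}(\ln N)^C(|I|+N^{-p})\big]^q.$$
For $q=1$ this shows that, except with probability $N^{2-p}$, no update sees a field below $N^{-p}$ in modulus. The truncated and true processes then coincide.

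For large $q$ it bounds the factorial moments of the count in each class. Markov's inequality and a union bound over arcs, update times and a grid of intervals give (a). The same bound holds for any set $B$ determined by the clocks.

*Proof of (b).* The sites of $B$ that share a close cell with some update number $\prec\ell(1+t|B|)$. By the last remark, their contribution is within the stated error.

Condition also on the signs of all cells close to an update. This fixes every $F_i(t)$, while the $\xi_i$ of the other sites remain independent within each class. By Bernstein's inequality, the number of these sites with $H_i\in I$ is
$$\int_I\varrho+O_\prec\big(1+\sqrt{|B||I|}\big),\qquad\varrho(z)=\sum_ip_i(z-F_i),\qquad\varrho'\prec|B|.$$
Comparison with (7) for $I=[-\Lambda^{-\omega/2},\Lambda^{-\omega/2}]$ gives $\varrho(0)/|B|=\chi/2+O_\prec(\|\varphi\|+N^{-\kappa})$. Now take $I$ with endpoints $0$ and $-z$, and use $\sqrt{|B||z|}\le N^{-\kappa}|B||z|+N^\kappa$. ∎

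Part (a) extends to variable windows. Take a set $S$ of sites, a range $R<N/2$, a partition into $M$ arcs $B$, and numbers $z_B$ and $v_B\ge0$. Writing $B$ for the arc containing $i$,
$$\#\big\{i:|H_i+z_B|\le v_B+C(J\mathbf 1_{|r|\le R}*\mathbf 1_S)_i\big\}\prec M+\sum_B|B|v_B+|S|R^{1-\alpha}.\tag{10}$$
Indeed, the convolution is convex between $O(|S|)$ break points. Each of its $O(\ln N)$ dyadic level sets therefore consists of $O(|S|)$ arcs, and (a) applies to each. The same holds for $\bar H$.

**Lemma 3.** *Let $\tau\le\ln^2N$ and $1\le D\le N^\alpha$. Let $s'$ differ from $s$ on at most $D$ sites, and let $g$ be a trigonometric polynomial of degree at most $n$ with $\|g\|\le DN^{-\alpha}$. Put $\Delta=J*(s'-s)+g$. For $|k|\le n$, the $k$-th Fourier coefficient of $\operatorname{sign}(H+\Delta)-\sigma-\chi\Delta$ is*
$$\prec DN^{-\alpha}\big[N^{-\kappa(1-\alpha)/2}+(DN^{-\alpha})^{1-\alpha}+\|\varphi\|\big].$$

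*Proof.* Let $R=N\max(N^{-\kappa/2},DN^{-\alpha})$. The claim is trivial if $R\ge N/2$. Let $J_R=\min(J,R^{-\alpha})$, with $J_R(0)=R^{-\alpha}$.

Partition the ring into arcs of length about $N^{1-\kappa}$. On each arc let $z_B$ be a value of $J_R*(s'-s)+g$, and let $v_B$ be its oscillation. Using Bernstein's polynomial inequality for $g$, and $n\le N^{\kappa/2}$,
$$|z_B|\le C(R/N)^{1-\alpha},\qquad\sum|B||z_B|\le C\Lambda D,\qquad\sum|B|v_B\le C\Lambda DN^{-\kappa/2}.$$
By (10), replacing $\Delta$ by $z_B$ changes $\prec\Lambda D(R/N)^{1-\alpha}$ signs. It changes the linear term by no more in $\ell^1$. Replacing the Fourier factor by a constant on each arc costs $\prec\Lambda DnN^{-\kappa}$. Apply Lemma 2(b) on each arc, sum, and divide by $N$. ∎

### C. Growth of the Fourier modes

Define
$$u_k=\hat Z_k+\hat\varphi_k,\qquad U(\tau)=\rho+\sup_{\tau'\le\tau}\max_{|k|\le n}|u_k(\tau')|,\qquad A_*=n^{-6/(1-\alpha)}.$$
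Let $\tau\le\ln^2N$. Then $\hat Z_k\prec\rho$, and (4) gives $\hat H_k=e^{-t}u_k+O_\prec(N^{-\alpha/2})$. Applying $1-\Pi$ to (8) and using (9),
$$\|\varphi-\Pi\varphi\|\prec\varsigma\sup_{\tau'\le\tau}\|\Pi\varphi\|+\Lambda^{-\omega}.\tag{11}$$
The same holds with $\varphi$ replaced by $\varphi(\cdot+y)-\varphi$.

**Lemma 4.** *Let $\mu$ be small enough, depending only on $\alpha$. As long as $U\le A_*$ and $\tau\le\ln^2N$, for $|k|\le n$,*
$$\partial_\tau u_k=\chi\lambda_ku_k+r_k+\bar r_k,\qquad r_k\prec U/n^2,\qquad\int|\bar r_k|\,d\tau\prec\varsigma\rho.$$

*Proof.* We have $\partial_\tau u_k=(\lambda_k+O(n/\Lambda))\hat\sigma_k$. It remains to estimate $Q=\hat\sigma_k-\chi\hat H_k$. We compare it with its analogue $\bar Q$ for the reference process.

Let $S$ be the set of sites where $s$ and $\bar s$ have ever differed. Since $H-\bar H=\Pi H+\bar J*(s-\bar s)$, a new site can enter $S$ only if $|H_i|\le\|\Pi H\|+2(|\bar J|*\mathbf 1_S)_i$. Here $\|\Pi H\|\prec nU$. By (9) and (10), the entry rate is $\prec NnU+\varsigma\Lambda|S|$.

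With overwhelming probability, a counting process never exceeds twice its compensator plus $\ln^2N$. As $t\le\ln^2N/\Lambda$, we obtain $|S|\prec N^\alpha nU+\varsigma|S|$, and hence $|S|\prec N^\alpha nU$.

Now $\bar H-H=J*(\bar s-s)+g$, where $g=-\Pi J*\bar s$ satisfies
$$\|g\|\le\|\Pi H\|+C|S|(N/n)^{-\alpha}\prec n^2U.$$
Also $\|\varphi\|\prec nU+\Lambda^{-\omega}$ by (11). Apply Lemma 3 with $D=N^{\alpha+\eta}n^2U$. Its bracket is $\prec n^{-4}$, so $Q-\bar Q\prec U/n^2$.

By spin-flip symmetry, $\mathbb E\bar Q=0$. Resample the initial spin, clock and coins of one site. The counting argument above, now without the term $\Pi H$, shows that $\prec1$ spins of $\bar s$ change. By (9) and (10), $\bar Q$ then changes by $\prec\varsigma N^{-\alpha}$. Burkholder's inequality, for the martingale that reveals the $N$ sites in turn, bounds every fixed $L^q$ norm of $\bar Q$ by $N^\eta\varsigma\rho$. Minkowski's inequality gives the bound on the time integral. ∎

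**Lemma 5.** *Fix $\delta>0$. Consider copies $s\le s'$ whose indices differ by $D_0\ge N^\delta$. As long as $\tau\le\ln^2N$ and $\|\varphi\|,\|\varphi'\|\le N^{-\delta}$,*
$$u_0'-u_0=(2\lambda_0+o(1))N^{-\alpha}D_0e^{\chi\lambda_0\tau}.$$
*If also $\tau\ge1$, then $\varphi'-\varphi\ge c(u_0'-u_0)$ at every site.*

*Proof.* The number $D$ of disagreements satisfies $DN^{-\alpha}\le C(\hat H_0'-\hat H_0)\prec N^{-\delta}+\rho$. So Lemma 3 gives
$$\sum_i(\sigma_i'-\sigma_i)=2\chi\lambda_0\Lambda D\,(1+O(N^{-c})).$$
In the time $t$, $D$ has drift $\frac12\sum(\sigma'-\sigma)-D$, and its rate of downward jumps is at most $D$. Thus $\ln D$ has drift $\chi\lambda_0+O(N^{-c})$ in $\tau$. While $D\ge D_0/2$, its martingale part has jumps and total variance $O(N^{-c})$. Hence $D=(1+o(1))D_0e^{\chi\lambda_0\tau}$. Integrating (5), and using (3) for the pointwise bound, completes the proof. ∎

## IV. Dynamics of a large finite system

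### A. Lifetime of domains

The next two lemmas hold for every $\alpha\ne1/2$, with $\epsilon$ small and $\epsilon\ge C/\Lambda$. They are deterministic consequences of (5) and (6).

**Lemma 6.** *There are $c_1,C_1>0$ with the following property. Suppose $\nu(\tau)\le\epsilon\tau$ for $\tau\ge\tau_0$, and $\varphi(\tau_0)\ge C_1\epsilon\tau_0$ on an arc of length $\frac12-\epsilon$. Then $H>0$ at its midpoint while $0\le\ln(\tau/\tau_0)\le c_1\epsilon^{-1/\theta}$.*

*Proof.* Suppose $\sigma=1$ on an arc of length between $\frac12-3\epsilon$ and $\frac12$. Compare it with a half circle, extending it at the far end. At distance $r$ from the nearer end this gives
$$\mathcal J\sigma\ge2\int_0^r\big[y^{-\alpha}-(\tfrac12-y)^{-\alpha}\big]dy-C\epsilon\ge cr^{1-\alpha}-C\epsilon.$$
Let $\Gamma(\tau)$ be the initial arc with each end moved inward by $X\ln(\tau/\tau_0)$, where $X=(C_2\epsilon)^{1/(1-\alpha)}$. Stop when this displacement reaches $\epsilon$, that is, at $\ln(\tau/\tau_0)=c_1\epsilon^{-1/\theta}$.

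If $\sigma=1$ on $\Gamma(\tau')$ for all $\tau'<\tau$, then on $\Gamma(\tau)$
$$\varphi\ge C_1\epsilon\tau_0+\int_{\tau_0}^\tau\big[c\,(X\ln(\tau/\tau'))^{1-\alpha}-C\epsilon\big]d\tau'.$$
This exceeds $2\epsilon\tau$ for $\tau\le2\tau_0$ if $C_1$ is large, and for $\tau\ge2\tau_0$ if $C_2$ is large. Since $2\epsilon\tau>\nu$, the assumption propagates by continuity. ∎

For two ordered copies, define the gap under sliding,
$$G_d(\tau)=\min_{x,\ |y|\le d}\big[\varphi'(x,\tau)-\varphi(x+y,\tau)\big],$$
with $d$ and $y$ multiples of $1/N$. No assumption is made on the number of domains.

**Lemma 7.** (a) *While both copies have domains and $G_d>2\nu$, the gap $G_d$ grows at rate at least $d$.*

(b) *Suppose $G_\epsilon(\tau_0)\ge\epsilon\tau_0/4$, $\|\varphi(0)\|\le\epsilon\tau_0/16$, and $\nu(\tau)<\epsilon\tau/8$ for $\tau\ge\tau_0$. Then one of the copies has no domains once $\ln(\tau/\tau_0)\ge C\epsilon^{-1/\theta}$.*

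*Proof.* (a) We have $H'(x)>H(x+y)$ for $|y|\le d$. The set $\{H\ge0\}$ is nonempty. Its $d$-neighbourhood lies in $\{H'>0\}$, which is not the whole ring. Therefore $\sigma'-\sigma=2$ on at least $2dN$ sites. Apply (3) to $\sigma'-\sigma(\cdot+y)\ge0$.

(b) Suppose $G_d(\tau)\ge d\tau/4$ with $d\ge\epsilon$. By (a), $G_d(2\tau)\ge5d\tau/4$. By (3), $\varphi(2\tau)$ varies by at most $d\tau/4$ over a distance $y=cd^{1/(1-\alpha)}\le d$. Hence
$$G_{d+y}(2\tau)\ge d\tau\ge(d+y)(2\tau)/4.$$
So each doubling of $\tau$ increases $d$ by $cd^{1/(1-\alpha)}$. After $C\epsilon^{-1/\theta}$ doublings $d\ge1/2$, which by the argument in (a) is incompatible with both copies having domains. ∎

### B. Upper bound for $\alpha>1/2$

Set
$$A(\tau)=\rho e^{\chi\lambda_1\tau},\qquad v_k=u_k/A,\qquad V=1+\sup_{\tau'\le\tau}\max_{|k|\le n}|v_k|,$$
so that $U\le AV$ and $v_k(0)\prec1$. While $AV\le A_*$, Lemma 4 gives
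$$v_k=e^{-\chi(\lambda_1-\lambda_k)\tau}\big[v_k(0)+O_\prec(\varsigma)\big]+O_\prec(V/n^2),\qquad1\le|k|\le n,\tag{12}$$
$$\partial_\tau v_0=\chi(\lambda_0-\lambda_1)v_0+\mathcal R,\qquad\int|\mathcal R|\,d\tau\prec\varsigma+V/n^2.\tag{13}$$
Define $\tau_1$ by $A(\tau_1)=A_*/n^3$.

**Surviving copies remain in the linear regime until $\tau_1$.** Suppose $|v_0|$ reaches $n^2$ before $\tau_1$. From then on, (13) keeps $|v_0|\ge V/2$, and (12) gives $v_k\prec V/n^2$ for $k\neq0$. When $AV$ reaches $A_*$, we have $|u_0|\ge A_*/2$, while $\sum_{0<|k|\le n}|u_k|\prec A_*/n$ at all times so far. By (11), $\|\varphi-u_0\|\prec\varsigma A_*$, and (D) destroys the domains.

So a copy with domains at time $t\ge1$ has $U\le A_*$ and $\|\varphi\|\le1/n$ up to $\tau_1$. For two such copies, Lemma 5 yields at $\tau_1$
$$C\ge\min(\varphi'-\varphi)\ge cN^{-\alpha}D_0e^{\chi\lambda_0\tau_1}=D_0N^{\gamma-1/2-O(\mu)}.\tag{14}$$
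Hence $P_\alpha\le N^{-\gamma+O(\mu)}$. This suffices when $t^{-\theta}\ge N^{-2\mu}$.

**Longer times.** Otherwise let $t\le N^{a_1}$ and $\epsilon=N^\mu t^{-\theta}$, so that $\epsilon\ge N^\mu\Lambda^{-\omega/(1+\omega)}$. Suppose two copies have domains at time $t$ and their indices differ by $D_0\ge\epsilon N^{1/2-\gamma+C\mu}$, with $C$ large. By (2), $D_0$ is a positive power of $N$, so (14) applies and gives $\varphi'-\varphi\ge n^2\epsilon$ at $\tau_1$. By (11) and Bernstein's polynomial inequality,
$$\|\varphi(\cdot+y)-\varphi\|\prec n|y|+\Lambda^{-\omega}.$$
Thus $G_\epsilon(\tau_1)\ge\epsilon$.

Put $\tau_0=N^{\mu/2}/\epsilon$. Up to this time the error in (8) is $\prec\epsilon N^{-\mu}$. Choose $z_0>0$ with $\Phi'\ge\chi/2$ on $[-2z_0,2z_0]$. By (D), $\min\varphi'\le z_0/2$ and $\max\varphi\ge-z_0/2$ throughout. While $G_\epsilon\ge\epsilon$, one of three cases occurs:

- If $\max\varphi\ge z_0$, the neighbourhood argument of Lemma 7(a) gives $\#\{\varphi\le z<\varphi'\}\ge2\epsilon N$ for every level $z\in(z_0/2,z_0)$.
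- If $\min\varphi'\le-z_0$, the same holds for every $z\in(-z_0,-z_0/2)$.
- Otherwise every interval $[\varphi_i,\varphi_i']$ has length at least $\epsilon$ and meets $(-z_0,z_0)$.

In each case $\sum_i[\Phi(\varphi_i')-\Phi(\varphi_i)]\ge c\epsilon N$. By (3) and (8), $G_\epsilon$ grows at rate at least $c\epsilon$, so $G_\epsilon(\tau_0)\ge c\epsilon\tau_0$.

Now apply Lemma 7(b) with a small constant multiple of $\epsilon$. At time $t$ we have $\ln(\tau/\tau_0)\ge t\gg\epsilon^{-1/\theta}$, so one copy has lost its domains. This is a contradiction. Counting copies gives $P_\alpha\le N^{-\gamma+O(\mu)}t^{-\theta}$, and $\mu$ is arbitrarily small.

### C. Lower bound for $\alpha>1/2$

Now fix $\mu$, and let $\delta\ll\mu$ be arbitrarily small. Define $\tau_2$ by $A(\tau_2)=N^{-\delta}$, and take a tolerance $\zeta$ with $\varsigma^{1/2}\le\zeta\le N^{-\delta}$.

With probability at least $1/2$, all copies with $|j-N/2|\le2\sqrt N$ have $c\le|v_1(0)|\le C$. This follows from the central limit theorem, because $v_1(0)$ changes by $\prec N^{-1/4}$ along this part of the chain. We work on this event.

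**Step 1: a small uniform mode forces a cosine profile.** Follow one copy while $|v_0|\le2\zeta$. Up to $\tau_1$, (12) gives $V\prec1$. At $\tau_1$, (11) and (12) give, after a rotation,
$$\varphi=u_0+2|u_1|\cos2\pi x+O_\prec(\varsigma A),\qquad|u_1|\asymp A.$$
Let $\varphi^0$ solve $\partial_\tau\varphi^0=\mathcal J\Phi(\varphi^0)$ on the continuous circle, starting from $2|u_1|\cos2\pi x$ at $\tau_1$.

The equation preserves symmetric decreasing profiles and antisymmetry about $x=1/4$. So $f(r,\tau)=\varphi^0(\frac14-r,\tau)$ is odd and nondecreasing for $|r|\le\frac14$, and
$$\partial_\tau f(r)=\int_0^{1/2}\big[|r-y|^{-\alpha}-|r+y|^{-\alpha}\big]\Phi(f(y))\,dy,\tag{15}$$
where distances are taken on the circle. For $0<r<\frac12$ this kernel is nonnegative, and $\sin2\pi r$ is an eigenfunction with eigenvalue $\lambda_1$. Comparison with multiples of the sine therefore gives two facts. First, $\|\varphi^0\|\le CA$. Second, $f\ge2\sin2\pi r$ for $0<r<\frac12$ at some time $\tau_3=\tau_2+O(\delta\ln N)$.

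On $[\tau_1,\tau_2]$, and while it is smaller than $A$, the difference $\psi=\varphi-\varphi^0$ satisfies
$$\partial_\tau\psi=\chi\mathcal J\psi+O(N^{-\delta}\|\psi\|)+E.$$
Its mean is $u_0-\hat Z_0$. On functions of mean zero, $e^{\chi\tau\mathcal J}$ has sup norm at most $Ce^{\chi\lambda_1\tau}$. Indeed, some power $\mathcal J^m$ maps $L^2$ into $L^\infty$. The first $m$ terms of the exponential series grow polynomially, and the rest is estimated in $L^2$.

Duhamel's formula now gives $\|\psi-\hat\psi_0\|/A\prec\varsigma+N^{-\delta}\sup(\|\psi\|/A)$. Hence
$$\|\varphi-\varphi^0\|\le3\zeta A\qquad(\tau_1\le\tau\le\tau_2).\tag{16}$$
Taking the mean of the equation for $\psi$ extends (13) to $[0,\tau_2]$, with $\int|\mathcal R|=o(\zeta)$. In particular, once $|v_0|\ge\zeta/2$, the sign of $v_0$ cannot change while $|v_0|\le2\zeta$.

**Step 2: selecting copies.** Let $D_0=\lfloor c\zeta N^{1/2-\gamma}\rfloor$. Since $e^{\chi(\lambda_0-\lambda_1)\tau_2}\le N^\gamma$, Lemma 5 shows that copies $j$ and $j+D_0$ satisfy $0\le v_0'-v_0\le\zeta/2$, as long as both have $|v_0|\le2\zeta$ and $\tau\le\tau_2$.

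Call a copy *positive* if $v_0\ge\zeta$ at some time up to $\tau_2$, before any time at which $v_0\le-\zeta$. We have $v_0(0)\simeq\lambda_0(2j-N)/\sqrt N$. So there is a $j$ in our range such that copy $j+D_0$ is positive and copy $j$ is not.

Until the upper copy reaches $\zeta$, the lower one stays above $-3\zeta/2$. At that moment the lower one has $v_0\ge\zeta/2$. By Step 1 it has never reached $-\zeta$, and it stays above zero afterwards. As it is not a positive copy, it stays below $\zeta$. Hence both copies have $|v_0|\le2\zeta$ up to $\tau_2$, and both satisfy (16).

**Step 3: sharpening of the walls.** Differentiating (15),
$$\partial_\tau\partial_rf(r)=\int_{-1/4}^{1/4}\big[|r-y|^{-\alpha}-|\tfrac12-r-y|^{-\alpha}\big]\,d\Phi(f(y))\ge0.$$
If $f(w)\ge1$ with $w\le1/10$, the right side is at least $cw^{-\alpha}$ for $|r|\le w$. So $f(w/2)\ge1$ after a further time $Cw^{\alpha-1}$. Iterating from $w=1/10$, and writing $\vartheta=\tau-\tau_3$, we obtain
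$$\partial_rf(r)\ge c\vartheta w^{-\alpha}\quad\text{for }|r|\le w,\qquad C\vartheta^{-1/(1-\alpha)}\le w\le\tfrac1{10}.\tag{17}$$

At $\vartheta_0=\delta\ln N$, Gronwall's inequality and (16) give $\|\varphi-\varphi^0\|\le d_0:=\zeta N^{C_3\delta}$, with $C_3$ independent of $\delta$.

Choose $q=C\sqrt{\ln N}$ with $1-\Phi(q-1)\le N^{-10}$, and put $w_\vartheta=C(q/\vartheta)^{1/(1-\alpha)}$. By (17), $f(w_\vartheta)\ge q$. Because $\alpha>1/2$, both $\vartheta w_\vartheta$ for $\vartheta\ge\vartheta_0$ and $\int_{\vartheta_0}^\infty w_\vartheta\,d\vartheta$ are $o(1)$.

For a large constant $K$, consider
$$\underline\varphi=f(r-d)-h,\qquad r=\tfrac14-|x|,\qquad h=Kd_0\vartheta,\qquad d=d_0\Big(1+K^2\int_{\vartheta_0}^\vartheta w\Big)\le2d_0,$$
with $f$ extended by a constant below $-1/4$. We claim that, while $h\le1$,
$$\mathcal J\Phi(\underline\varphi)\ge(\partial_\tau f)(r-d)-Cd-Ch\,w_\vartheta\,(w_\vartheta+|r-d|)^{-\alpha}.\tag{18}$$

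Up to $O(N^{-10})$, $\Phi(\varphi^0)$ is an average of functions $2\cdot\mathbf 1_{[-y,y]}-1$ with $|y-\frac14|\le w_\vartheta$. For $x\ge0$, shortening such an arc by $d$ at both ends is a translation by $d$, followed by the removal of a length $2d$ at the end far from $x$. The removal costs at most $Cd$. Subtracting $h$ affects $\Phi$ by more than $N^{-10}$ only where $|r-d|\le w_\vartheta$, which gives the last term. This proves (18).

On the other hand, $\partial_\tau\underline\varphi=\partial_\tau f-\dot d\,\partial_rf-\dot h$. For $|r-d|\le1/10$, (17) shows that $\dot d\,\partial_rf$ dominates the last term of (18). Elsewhere that term is $o(\dot h)$. Finally $\dot h=Kd_0$ dominates $Cd+\|E\|$. So $\underline\varphi$ is a subsolution of (8), and $\varphi\ge\underline\varphi$.

**Step 4: survival.** Put $\epsilon=d_0N^{2\delta}$ and continue until $\vartheta=N^\delta/\epsilon$. Up to that time $h\le1$, and $\|E\|\le d_0$ because $\mu$ is small. By (17), at that time
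$$\varphi\ge c\vartheta\epsilon^{1-\alpha}-1\gg\epsilon\tau\quad\text{on the arc }r\ge\epsilon/2.$$
Lemma 6 applies to this arc and, by symmetry, to the opposite negative arc.

Choose $\zeta=t^{-\theta}N^{-(C_3+3)\delta}$, so that $\epsilon=t^{-\theta}N^{-\delta}$. This choice is allowed for $t\le N^{a_0}$, where $a_0=\mu(1-\alpha)/(16\theta)$. Since $\epsilon^{-1/\theta}\gg t+\ln N$, both selected copies have fields of both signs at time $t$. By ordering, so do all copies between them. Hence
$$P_\alpha\ge cD_0/\sqrt N\ge N^{-\gamma-O(\delta)}t^{-\theta},$$
which completes the proof of part (i). ∎

### D. The case $\alpha<1/2$

Put $\alpha'=\frac12-\alpha$. The initial field has unit variance up to constants, and
$$\mathbb E|\varphi(x,0)-\varphi(y,0)|^2\le C|x-y|^{2\alpha'}.\tag{19}$$
Below, $\epsilon$ is a constant multiple of $(t+\ln N)^{-\theta}$. We take $a_0$ so small that $\epsilon^2$ is much larger than the factor $N^{-c}$ in (6).

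**Upper bound.** Call a copy *regular* if $\|\varphi(0)\|\le\epsilon^{-1/2}$ and $\varphi(0)$ varies by at most $\epsilon^{\alpha'/2}$ over distances $\epsilon$. By (19), Khintchine's inequality and Kolmogorov's continuity estimate, the sample is regular except with probability $O(\epsilon)$.

Take a regular copy and one whose index is larger by at least $2\epsilon^{\alpha'/2}\sqrt N$. By (3), $G_\epsilon(0)\ge\epsilon^{\alpha'/2}$. While both have domains, Lemma 7(a) gives $G_\epsilon\ge\epsilon^{\alpha'/2}+\epsilon\tau>2\nu$. So Lemma 7(b) applies with $\tau_0=\epsilon^{-2}$.

At time $t$ we have $\ln(\tau/\tau_0)\ge(t+\ln N)/4$. If the constant in $\epsilon$ is large, the two copies cannot both have domains. Counting regular copies gives $P_\alpha\le C\epsilon^{\alpha'/2}$.

**Lower bound.** The Komlós–Major–Tusnády theorem [11] couples the initial spins to independent standard Gaussians, with partial sums differing by $\prec1$. Since $J$ has bounded variation, $\varphi(0)$ differs by $\prec N^{-\alpha'}$ from the corresponding Gaussian field $g$.

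Let $r=\frac14-|x|$ and $r_\epsilon=\max(|r|,\epsilon)$. The event $\{|g|\le Cr_\epsilon^{\alpha'}\text{ everywhere}\}$ contains an intersection of symmetric convex events of two kinds:

- The events $|g|\le\epsilon^{\alpha'}$ at the two sites nearest to $\pm\frac14$. Each has probability at least $c\epsilon^{\alpha'}$.
- For each of these sites and each dyadic $y\in[\epsilon/2,1]$, the event that $g$ varies by at most $Cy^{\alpha'}$ within distance $y$. Each has probability at least $1/2$, by (19) and Dudley's bound.

Royen's inequality [12] states that symmetric convex events are positively correlated under a centred Gaussian law. So the intersection has probability at least $\epsilon^C$.

Now shift the mean of the Gaussian at $x$ by $KN^{-1/2}m(x)$, where $m=r_\epsilon^{-1/2}\operatorname{sign}r$. The shift has squared norm at most $CK^2\ln(1/\epsilon)$. Translating a symmetric event reduces its probability by at most the factor $e^{-\text{norm}^2/2}$, so this costs another power of $\epsilon$.

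The shift adds $K\mathcal Jm$ to $g$. In the nonnegative kernel of (15), keep only $y\in[r/2,r]$. This gives $\mathcal Jm\ge cr_\epsilon^{\alpha'}$ for $r\ge\epsilon/2$. For large $K$, with probability at least $\epsilon^C$, we thus have $\varphi(0)\ge\epsilon^{\alpha'}$ on an arc of length $\frac12-\epsilon$ and $\varphi(0)\le-\epsilon^{\alpha'}$ on the opposite arc.

Since $|\partial_\tau\varphi|\le C$, Lemma 6 applies to both arcs with $\tau_0=\epsilon$. If the constant in $\epsilon$ is small, the domains survive until time $t$. This proves part (ii). ∎

## V. Conclusions

At any fixed time $t\ge1$, the limit of $-\ln P_\alpha/\ln N$ is $0$ for $\alpha<1/2$ and $\gamma$ for $1/2<\alpha<1$. For example, $\gamma\approx0.14$ at $\alpha=0.7$ and $\gamma\approx0.07$ at $\alpha=0.9$. The conclusion of [3] that mean-field relaxation prevails as $N\to\infty$ is thus proved for all $\alpha\neq1/2$. The approach to this limit is much slower than the early-time ansatz predicts, and for $\alpha<1/2$ it is slower than any power of $N$.

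If the law in part (i) extends to $t\sim N^\alpha$, the form (1) holds with $f_\alpha(x)\sim x^{-\theta}$ at small $x$, but with
$$b=1-\alpha+\gamma\qquad(\alpha>1/2).$$
This extension is a conjecture. What is proved at such late times is the Corollary, which excludes $b=1-\alpha$ for $\alpha\ge0.9$. The good data collapse reported in [3] may be a finite-size effect, since $P_\alpha(1,N)$ has a broad maximum at the sizes simulated there, which could hide the factor $N^{-\gamma}$. Our estimates are asymptotic and do not locate this crossover.

The marginal case $\alpha=1/2$ and the exact power of the logarithm in part (ii) remain open.
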